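\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ass}[thm]{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\hW}{\widehat{\mathcal W}}
\newcommand{\hM}{\widehat{\mathcal M}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
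\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Double-Obstacle Quasi-Variational Inequalities: Game Value without Loop Conditions and an Exact Criterion for Min-Max to Equal Max-Min}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study double-obstacle quasi-variational inequalities (QVIs) whose jumps and intervention costs depend on time and state. Perninge related them to a zero-sum game of impulse control against randomized control, and to a non-linear Snell envelope, under a no-free-loop assumption. We show that no data satisfy that assumption, and that neither relation needs it. The game always has a value, which is the largest viscosity subsolution and satisfies the Snell envelope equation. Uniqueness for the QVI can fail. We prove it under a new condition that holds for broad classes of costs.

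We also determine when the min-max and max-min versions agree. Provided the minimizer cannot intervene forever for free, they have a common solution for every driver if and only if the impulses of the two players satisfy a weighted confluence property. Under our uniqueness condition, this property need only be checked for single impulses.
\end{abstract}

\section{Introduction}
We consider the double-obstacle quasi-variational inequality (QVI)
\begin{equation}\label{minmax}
\min\big\{v-\cW v,\ \max\{v-\cM v,\ Fv\}\big\}=0\ \text{ on }[0,T)\times\R^d,\qquad v(T,\cdot)=\psi,
\end{equation}
together with its max-min version
\begin{equation}\label{maxmin}
\max\big\{v-\cM v,\ \min\{v-\cW v,\ Fv\}\big\}=0\ \text{ on }[0,T)\times\R^d,\qquad v(T,\cdot)=\psi.
\end{equation}
Here $Fv:=-\partial_tv-\cL v-f(t,x,v,\sigma^\top\nabla_xv)$, $\cL:=a\cdot\nabla_x+\frac12{\rm Tr}(\sigma\sigma^\top D_x^2)$, and
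\[
\cW v(t,x):=\sup_{b\in U}\{v(t,x+\xi(t,x,b))-\ell(t,x,b)\},\qquad
\cM v(t,x):=\inf_{e\in E}\{v(t,x+\gamma(t,x,e))+\chi(t,x,e)\}.
\]

In \cite{P24}, Perninge associates the following game with \eqref{minmax}. The maximizer chooses an impulse control $u=(\tau_j,\beta_j)_{j\ge1}$. The state $X=X^{t,x;u}$ starts from $x$ at time $t$ and follows
\begin{equation}\label{sde}
dX_r=a(r,X_r)dr+\sigma(r,X_r)dW_r+\int_E\gamma(r,X_{r-},e)\mu(dr,de),
\end{equation}
where $W$ is a Brownian motion and $\mu$ is a Poisson random measure with intensity $dr\,\lambda(de)$. At each $\tau_j<T$ the state is also displaced by $\xi(\tau_j,X^{j-1}_{\tau_j},\beta_j)$, where $X^j$ denotes the state under the first $j$ impulses of $u$. We write $X^{t,x}:=X^0$ and
\[
\ell_j:=\one_{[\tau_j<T]}\,\ell(\tau_j,X^{j-1}_{\tau_j},\beta_j),\qquad \Xi_s:=\sum_j\one_{[\tau_j<s]}\ell_j .
\]
The minimizer chooses a density $\nu\ge0$ for the intensity of $\mu$. The payoff $P=P^{t,x;u,\nu}$ solves the backward stochastic differential equation (BSDE)
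\begin{equation}\label{payoff}
P_s=\psi(X_T)+\int_s^Tf^\nu(r,X_r,P_r,Q_r,R_r)dr-\int_s^TQ_rdW_r-\int_s^T\!\!\int_ER_r(e)\mu(dr,de)-\Xi_T+\Xi_s,
\end{equation}
with $f^\nu(r,x,y,z,R):=f(r,x,y,z)+\int_E(R(e)+\chi(r,x,e))\nu_r(e)\lambda(de)$.

The same paper introduces a fixed point equation for a non-linear Snell envelope. Given a function $w$, let $\Psi_w:=\cW w$ for $t<T$ and $\Psi_w(T,\cdot):=\psi$. The equation is
\begin{equation}\label{snell}
w(s,X^{t,x}_s)=\esssup_{\tau\in\cT_s}Y^{t,x;\tau}_s,\qquad 0\le t\le s\le T,\ x\in\R^d,
\end{equation}
where $Y^{t,x;\tau}$ is the first component of the maximal solution $(Y,Z,V,K)$, with $K$ predictable and non-decreasing, of
\begin{equation}\label{cbsde}
\begin{cases}
Y_s=\Psi_w(\tau,X^{t,x}_\tau)+\int_s^\tau f(r,X^{t,x}_r,Y_r,Z_r)dr-\int_s^\tau Z_rdW_r-\int_s^\tau\!\int_EV_r(e)\mu(dr,de)-(K_\tau-K_s),\\
V_s(e)\ge-\chi(s,X^{t,x}_{s-},e),\quad d\Prob\otimes ds\otimes\lambda(de)\text{-a.e.}
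\end{cases}
\end{equation}

Theorem 3.1 of \cite{P24} states that, under a no-free-loop assumption, the game has a value, and that this value is the unique solution of both \eqref{minmax} and \eqref{snell}. The question of when \eqref{minmax} and \eqref{maxmin} have the same solution is left open there. We prove the following.
\begin{itemize}
\item The no-free-loop assumption of \cite{P24} is incompatible with the other assumptions of that paper (Proposition \ref{prop:empty}).
\item Without any condition on loops, the game has a value, the maximizer has an optimal feedback control, and the value satisfies \eqref{snell}. It is the largest viscosity subsolution of \eqref{minmax} (Theorem \ref{thm:main}).
\item Uniqueness can fail, even with constant costs and a uniformly elliptic diffusion (Example \ref{ex:nonuniq}). It holds when there is no \emph{stalemate}, that is, no set on which both players can intervene optimally forever at a single instant.
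\item Provided the minimizer cannot intervene forever for free, \eqref{minmax} and \eqref{maxmin} have a common solution for every driver if and only if the impulses are \emph{confluent} (Theorem \ref{thm:conf}). This means that whenever the players pull a state in two directions, the two outcomes can be brought together again at no greater cost. The criterion does not depend on $a$, $\sigma$ or $\psi$.
\end{itemize}
The absence of stalemates is only shown to be sufficient for uniqueness. We do not obtain a necessary and sufficient condition for uniqueness.

\medskip\noindent\textbf{Related literature} Games in which both players use impulses were solved by Cosso \cite{Cosso} for costs that are independent of the state and monotone in time; see also \cite{EM}. Azimzadeh \cite{Az} removed such restrictions in a game with one impulse player by means of precommitment. For switching games, the min-max and max-min systems were studied in \cite{DHM}, and their solutions were shown to agree in \cite{DHMZ} when the costs of one player are smooth.

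The closest result on the equality of the two versions for impulses is in \cite{P25}. It gives a sufficient condition for drivers $f=f(t,x)$: the impulses of the two players commute and do not affect each other's costs. That condition is a special case of confluence. The paper also imposes the no-free-loop assumption of \cite{P24}.

BSDEs with constrained jumps were linked to QVIs in \cite{KMPZ}, and their optimal stopping was developed in \cite{Pgame,Pstop}. We take the penalized equations from \cite{P24,Pqvi}. The idea of following impulses along the maximum set in the comparison proof is from \cite[Lemma A.4]{P24}. Confluence is a notion from rewriting theory. Our reduction to single impulses adapts Newman's lemma \cite{Newman}, in the form for two relations (see \cite{Hindley}), and its proof by multiset orderings \cite{DM}. Weighted versions of such results appear in \cite{GD}.

\medskip\noindent\textbf{Outline} Section \ref{sec:prel} contains the assumptions and some basic facts about chains of impulses. The two main theorems are stated in Section \ref{sec:game}. Section \ref{sec:value} identifies the value of the game, and Section \ref{sec:rep} treats the Snell envelope. Section \ref{sec:conf} compares the two QVIs and gives examples. The comparison principle and Perron's method are in Appendix \ref{app}.

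\section{Preliminaries}\label{sec:prel}
\subsection{Notations}
The $d$-dimensional Brownian motion $W$ and the measure $\mu$ are independent, and $\mathbb F=(\cF_t)$ is the usual augmentation of the filtration they generate. Solutions of BSDEs are taken in the usual square-integrable classes.
\begin{itemize}
\item $B_R$ is the closed ball of radius $R$ about the origin.
\item $\Pi^g$ is the set of functions on $[0,T]\times\R^d$ of polynomial growth in $x$, and $\Pi^g_c$ is the subset of continuous functions.
\item $\cT_s$ is the set of stopping times with values in $[s,T]$.
\item $\bar\cU_s$ is the set of controls $u=(\tau_j,\beta_j)_{j\geq1}$ such that $(\tau_j)$ is non-decreasing in $\cT_s$, $\beta_j$ is $U$-valued and $\cF_{\tau_j}$-measurable, and $\Xi_T\in L^2$. We set $\tau_0:=s$. The subset $\cU^{t,x}_s$ of feedback controls consists of those for which, in the augmented filtration of $X^{j-1}$, $\tau_j$ is a stopping time and $\beta_j$ is measurable at $\tau_j$.
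\item $\bar\cV$ is the set of bounded predictable densities $\nu_r(e)\ge0$. The set $\cV^{t,x}$ of feedback densities consists of the maps $u\mapsto\nu(u)\in\bar\cV$ such that $\nu(u)$ is predictable in the augmented filtration of $X^{t,x;u}$.
\end{itemize}

Fix a time $t$. A \emph{$\xi$-step} leads from $x$ to $x+\xi(t,x,b)$ at cost $\ell(t,x,b)$. A \emph{$\gamma$-step} leads from $x$ to $x+\gamma(t,x,e)$ at cost $\chi(t,x,e)$. A \emph{chain} is a finite or infinite sequence of consecutive steps, all at time $t$. We write $D_\xi(x,x')$ for the infimum of the total costs of $\xi$-chains from $x$ to $x'$, with $D_\xi(x,x)=0$ and $\inf\emptyset=\infty$. We define $D_\gamma$ in the same way, and suppress $t$ in both. Finally,
\[
\hW w(t,x):=\sup_{k\ge0}\cW^kw(t,x)=\sup_{x'}\{w(t,x')-D_\xi(x,x')\},
\]
\[
\hM w(t,x):=\inf_{k\ge0}\cM^kw(t,x)=\inf_{x'}\{w(t,x')+D_\gamma(x,x')\}.
\]

\subsection{Assumptions}
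The following is in force throughout.
\begin{ass}\label{ass}
\begin{enumerate}[i)]
\item $U$ and $E$ are non-empty compact subsets of $\R^d$, and $\lambda$ is a finite measure on $E$ with full support.
\item $\xi$ and $\gamma$ are continuous, and $|x+\xi(t,x,b)|\vee|x+\gamma(t,x,e)|\le K_0\vee|x|$ for some $K_0>0$.
\item $a$ and $\sigma$ are continuous, and Lipschitz in $x$ uniformly in $t$.
\item $f$ is continuous in $(t,x)$ uniformly in $(y,z)$, is $k_f$-Lipschitz in each of $y$ and $z$, and $f(\cdot,\cdot,0,0)\in\Pi^g$.
\item $\ell$, $\chi$ and $\psi$ are continuous and of polynomial growth, $\ell\ge\delta>0$, $\chi\ge0$, and $\cW\psi\le\psi\le\cM\psi$ at time $T$.
\end{enumerate}
\end{ass}
These are the standing assumptions of \cite{P24} without the no-free-loop condition and without Lipschitz continuity of $\gamma$. We have made explicit the continuity of $a$ and $\sigma$ in time, which the viscosity arguments there also use. By ii), a chain that starts in $B_R$, with $R\ge K_0$, stays in $B_R$.

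\begin{defn}
A \emph{stalemate} at time $t$ is a non-empty compact set $A\subset\R^d$ together with a continuous function $\phi:A\to\R$ such that each $x\in A$ satisfies at least one of
\begin{align*}
\phi(x)&=\max\{\phi(x+\xi(t,x,b))-\ell(t,x,b):\ x+\xi(t,x,b)\in A\},\\
\phi(x)&=\min\{\phi(x+\gamma(t,x,e))+\chi(t,x,e):\ x+\gamma(t,x,e)\in A\}.
\end{align*}
\end{defn}

The next four conditions are assumed only where stated.
\begin{itemize}
\item[(H1)] At no time $t\in[0,T]$ is there an infinite $\gamma$-chain of zero cost. This holds if $\chi>0$.
\item[(H2)] At no time $t\in[0,T]$ is there a stalemate.
\item[(C)] \emph{Confluence.} For all $t<T$ and $x_0,x_1,x_2\in\R^d$,
\[
\inf_{x_3}\{D_\gamma(x_1,x_3)+D_\xi(x_2,x_3)\}\le D_\xi(x_0,x_1)+D_\gamma(x_0,x_2).
\]
\item[(C1)] \emph{One-step confluence.} For all $t<T$, $x\in\R^d$, $b\in U$ and $e\in E$,
\[
\inf_{x_3}\{D_\gamma(x+\xi(t,x,b),x_3)+D_\xi(x+\gamma(t,x,e),x_3)\}\le\ell(t,x,b)+\chi(t,x,e).
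\]
\end{itemize}

\subsection{Viscosity solutions}
For $\varphi\in C^{1,2}$, a locally bounded function $w$ and an integer $n\ge0$, put
\begin{align*}
G^+[\varphi,w]&:=\min\{\varphi-\cW w,\ \max\{\varphi-\cM w,\ F\varphi\}\},\\
G^-[\varphi,w]&:=\max\{\varphi-\cM w,\ \min\{\varphi-\cW w,\ F\varphi\}\},\\
G^n[\varphi,w]&:=\min\{\varphi-\cW w,\ F\varphi+\cK^n[\varphi,w]\},
\end{align*}
where
\[
\cK^n[\varphi,w](t,x):=n\int_E\big(\varphi(t,x)-w(t,x+\gamma(t,x,e))-\chi(t,x,e)\big)^+\lambda(de),\qquad \cK^nw:=\cK^n[w,w].
\]
Thus $G^+$ corresponds to \eqref{minmax} and $G^-$ to \eqref{maxmin}. We have $G^0\le G^+\le G^-$ and $G^0\le G^n$.

\begin{defn}
Let $G$ be one of these operators. An upper semicontinuous (u.s.c.) function $w\in\Pi^g$ is a \emph{subsolution} if $w(T,\cdot)\le\psi$ and $G[\varphi,w](t,x)\le0$ whenever $\varphi\in C^{1,2}$ touches $w$ from above at a point $(t,x)$ with $t<T$. Lower semicontinuous (l.s.c.) \emph{supersolutions} are defined symmetrically. A function $w\in\Pi^g$ is a \emph{solution} if its u.s.c.\ envelope $w^*$ is a subsolution and its l.s.c.\ envelope $w_*$ is a supersolution.
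\end{defn}

Since $U$ and $E$ are compact, $\cW$ and $\cM$ preserve each kind of semicontinuity. Together with Fatou's lemma, this gives the following property.
\begin{itemize}
\item[(S)] $G[\varphi,w]$ and $\cK^n[\varphi,w]$ are non-increasing in $w$. As functions of $(t,x)$ and of the value and derivatives of $\varphi$ there, they are l.s.c.\ if $w$ is u.s.c., and u.s.c.\ if $w$ is l.s.c.
\end{itemize}
We can therefore freeze the second argument and use the local theory of \cite{CIL}.

If $w$ is u.s.c., every point is a limit of points at which $w$ can be touched from above, with convergence of the values of $w$. To see this, maximize $w$ minus a large multiple of the squared distance to the point. The same holds for l.s.c.\ functions and touching from below. Hence the following inequalities hold at \emph{every} point with $t<T$:
\begin{equation}\label{pointwise}
\begin{array}{lll}
&\text{subsolutions}&\text{supersolutions}\\
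G^+:&w\le\max\{\cW w,\cM w\}\qquad&w\ge\cW w\\
G^-:&w\le\cM w&w\ge\min\{\cW w,\cM w\}\\
G^n:&&w\ge\cW w.
\end{array}
\end{equation}

\subsection{Some preliminary results}
Assumption 2.6 of \cite{P24}, repeated as Assumption 2.3 of \cite{P25}, requires the following. For each $R>0$ and $t$ there are $h_1,h_2>0$ such that, along every non-empty chain that starts in $B_R$ and ends within distance $h_1$ of its starting point, the total $\xi$-cost and the total $\gamma$-cost differ by at least $h_2$.

\begin{prop}\label{prop:empty}
Under Assumption \ref{ass}, this requirement fails for every $t$ and every $R\ge K_0$.
\end{prop}
\begin{proof}
Build an infinite chain $(x_j)$ from $x_0=0$. Let $c_j$ be the $\xi$-cost minus the $\gamma$-cost of the first $j$ steps. Take a $\xi$-step next if $c_j\le0$, and a $\gamma$-step otherwise. The chain stays in $B_{K_0}$, where the costs are bounded, so the sequence $(x_j,c_j)$ is bounded. Hence there are $i<j$ with $|x_i-x_j|\le h_1$ and $|c_i-c_j|<h_2$.
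\end{proof}

\begin{lem}\label{lem:chains}
\begin{enumerate}[i)]
\item {\rm(H2)} implies {\rm(H1)}.
\item The least cost of a $\xi$-chain with $k$ steps starting in $[0,T]\times B_R$ tends to infinity with $k$. Under {\rm(H1)} the same is true of $\gamma$-chains.
\item $D_\xi$ is l.s.c., and is attained when finite. The operator $\hW$ preserves $\Pi^g$ and each kind of semicontinuity, and $\hW w=\max\{w,\cW\hW w\}$. If $w,g\in\Pi^g$ and $w\le\max\{g,\cW w\}$ at time $t$, then $w\le\hW g$ at time $t$. Under {\rm(H1)} the corresponding statements hold for $D_\gamma$ and $\hM$.
\end{enumerate}
\end{lem}
\begin{proof}
By a diagonal argument, any sequence of chains in $B_R$ whose numbers of steps tend to infinity has a subsequence that converges, step by step, to an infinite chain.

i) The set of points of $B_R$, $R\ge K_0$, from which an infinite $\gamma$-chain of zero cost starts at time $t$ is therefore compact. If it is non-empty, it is a stalemate with $\phi=0$.

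ii) The first claim follows from $\ell\ge\delta$. Under (H1), the diagonal argument gives a $k$ such that every $\gamma$-chain with $k$ steps in $B_R$ costs at least $1/k$. Longer chains can be cut into such pieces.

iii) By ii), only boundedly many steps matter on a ball. This gives the first assertions. For the last one, iteration gives $w\le\max\{\hW g,\cW^kw\}$, and $\cW^kw\to-\infty$.
\end{proof}

\begin{rem}\label{rem:mirror}
Lemma \ref{lem:chains}, Lemma \ref{lem:barrier} and Appendix \ref{app} use $\ell\ge\delta$ only through Lemma \ref{lem:chains} ii). Under (H1), their statements about $G^0$ and $G^\pm$ therefore have \emph{mirror images}. These are obtained by exchanging the players and replacing $w$, $\psi$ and $f(t,x,y,z)$ by $-w$, $-\psi$ and $-f(t,x,-y,-z)$. This exchanges $G^+$ with $G^-$, and subsolutions with supersolutions.
\end{rem}

We call the $\gamma$-costs \emph{strictly subadditive} if any two consecutive $\gamma$-steps can be replaced by a single $\gamma$-step with the same end points and a strictly smaller cost. The same term is used for $\xi$-costs.

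\begin{prop}\label{prop:suff}
Each of the following conditions, if valid at all times, implies {\rm(H2)}.
\begin{enumerate}[a)]
\item The $\gamma$-costs are strictly subadditive, and $\ell(t,x+\gamma(t,x,e),b)>\chi(t,x,e)$ for all $x,e,b$.
\item {\rm(H1)} holds, the $\xi$-costs are strictly subadditive, and $\chi(t,x+\xi(t,x,b),e)>\ell(t,x,b)$ for all $x,b,e$.
\item Only finitely many states can be reached from any state, and no simple cycle has equal $\xi$-cost and $\gamma$-cost.
\end{enumerate}
\end{prop}
\begin{proof}
A stalemate contains an infinite chain in which each step attains the maximum or minimum in the definition. Along this chain $\phi$ is bounded. It rises by the cost of each $\xi$-step and falls by the cost of each $\gamma$-step.

In case a), two consecutive $\gamma$-steps would contradict minimality. So every $\gamma$-step is followed by a $\xi$-step, and by compactness each such pair raises $\phi$ by at least a fixed positive amount. Every other step raises $\phi$ by at least $\delta$. Hence $\phi$ is unbounded, a contradiction. Case b) is symmetric, with Lemma \ref{lem:chains} ii) excluding a chain that eventually has only $\gamma$-steps. In case c), the first repetition of a state closes a simple cycle with equal costs.
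\end{proof}

Condition c) is the no-free-loop condition of switching games \cite{DHM}. Condition a) holds, for instance, if $x+\gamma(t,x,e)=e$, $1\le\chi<2$ and $\ell\ge2$, with no further restriction on $\xi$ or on how the costs depend on $(t,x)$.

\begin{lem}\label{lem:barrier}
Let $p\ge4$, $\Phi(x):=1+((|x|-K_0)^+)^p$ and $\Gamma(t,x):=e^{\varpi(T-t)}\Phi(x)$, with $\varpi$ sufficiently large. If $w$ is a supersolution of $G$, then so is $w+\theta\Gamma$ for every $\theta\ge0$. For large $p$ and $C$, the function $C\Gamma$ is a supersolution, and $-C\Gamma$ a subsolution, of all the operators $G^n$ and $G^\pm$.
\end{lem}
\begin{proof}
No step increases $\Phi$, and $|\cL\Phi|+|\sigma^\top\nabla\Phi|\le C\Phi$. So for large $\varpi$ we have $F(\varphi+\theta\Gamma)\ge F\varphi+\theta\Gamma$. Adding $\theta\Gamma$ to both arguments does not decrease $\varphi-\cW w$, $\varphi-\cM w$ or $\cK^n[\varphi,w]$. This proves the first claim. For the second, note that $C\Gamma\ge\cW(C\Gamma)$ and $-C\Gamma\le\cM(-C\Gamma)$, and choose $p$ and $C$ so that $C\Gamma\ge|\psi|+|f(\cdot,\cdot,0,0)|$.
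\end{proof}

\section{The game with randomized controls and the main results}\label{sec:game}

\begin{thm}\label{thm:main}
Under Assumption \ref{ass}, the QVI \eqref{minmax} has a largest subsolution $v$, and the following hold.
\begin{enumerate}[i)]
\item For all $0\le t\le s\le T$ and $x\in\R^d$,
\[
\essinf_{\nu\in\cV^{t,x}}\esssup_{u\in\cU^{t,x}_s}P^{t,x;u,\nu}_s=\esssup_{u\in\cU^{t,x}_s}\essinf_{\nu\in\cV^{t,x}}P^{t,x;u,\nu}_s=v(s,X^{t,x}_s).
\]
It is optimal for the maximizer to intervene whenever $v=\cW v$, with an impulse that attains $\cW v$.
\item $v$ satisfies \eqref{snell}.
\item Under {\rm(H1)}, $v$ is a solution of \eqref{minmax}, and hence the largest one.
\item Under {\rm(H2)}, $v$ is continuous. It is the only solution of \eqref{minmax} in $\Pi^g$ and the only solution of \eqref{snell} in $\Pi^g_c$. Moreover, \eqref{maxmin} has a unique solution, which is continuous and at most $v$.
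\end{enumerate}
\end{thm}

Examples \ref{ex:nonuniq} and \ref{ex:nonex} show that the hypotheses in iv) and iii) cannot be dropped.

\begin{thm}\label{thm:conf}
Assume {\rm(H1)} and fix $a$, $\sigma$ and $\psi$. The following are equivalent.
\begin{enumerate}[a)]
\item Condition {\rm(C)} holds.
\item For every driver $f$, the QVIs \eqref{minmax} and \eqref{maxmin} have a common solution.
\item For every $g\in C_c^\infty(\R^d)$, they have a common solution with the driver $f_m:=m(g(x)-y)$ for infinitely many $m\in\mathbb N$.
\end{enumerate}
When these hold, the largest solution of \eqref{maxmin} is a common solution. Under {\rm(H2)}, statement b) says that the two unique solutions coincide, and a)--c) are also equivalent to each of the following.
\begin{enumerate}[a)]\setcounter{enumi}{3}
\item Condition {\rm(C1)} holds.
\item The two solutions coincide for every driver of the form $f=f(t,x)$.
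\end{enumerate}
\end{thm}

\subsection{Some preliminary estimates}
For any sequence of impulses, let $S:=\sup_{j\ge0}\sup_{r\in[t,\tau_{j+1}]}|X^j_r|$. Then
\begin{equation}\label{moment}
\E[S^q]\le C_q(1+|x|^q)\quad\text{for all }q\ge1.
\end{equation}
Indeed, $\Phi$ does not increase at jumps. So for finitely many impulses, It\^o's formula gives
\[
\Phi(X_r)\le\Phi(x)+\int_t^r\cL\Phi(r',X_{r'})dr'+\int_t^r\nabla\Phi(X_{r'})^\top\sigma(r',X_{r'})dW_{r'}.
\]
The Burkholder--Davis--Gundy and Gr\"onwall inequalities then give a bound that does not depend on the impulses, and monotone convergence covers the general case.

Given a state process, stopping times $\eta\le\eta'$ and $\zeta\in L^2(\cF_{\eta'})$, let $\cE^\nu_{\eta,\eta'}[\zeta]$ be the value at $\eta$ of the solution of \eqref{payoff} with horizon $\eta'$, terminal value $\zeta$ and no term $\Xi$. When this BSDE is written with the compensated measure, its driver is affine in $R$ with the bounded coefficient $\nu-1\ge-1$. The comparison theorem \cite[Theorem 4.2]{QS} therefore applies, and $\cE^\nu$ is monotone. It is also time consistent. By the standard $L^2$-estimate it is \emph{continuous}: if $\eta_i\to\eta'$ a.s.\ and $\zeta_i\to\zeta$ in $L^2$, then $\cE^\nu_{\eta,\eta_i}[\zeta_i]\to\cE^\nu_{\eta,\eta'}[\zeta]$ in $L^2$. In every application below, \eqref{moment} provides the required domination.

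\begin{lem}\label{lem:paste}
Let $u\in\bar\cU_s$ and $\nu\in\bar\cV$, and let $w\in\Pi^g$ be Borel with $w(T,\cdot)=\psi$. Put $y_j:=w(\tau_j,X^j_{\tau_j})$. If
\begin{equation}\label{onestep}
y_j\le\cE^\nu_{\tau_j,\tau_{j+1}}[y_{j+1}-\ell_{j+1}]\quad\text{for all }j\ge0,
\end{equation}
then $y_0\le P^{t,x;u,\nu}_s$. The same is true with both inequalities reversed.
\end{lem}
\begin{proof}
The process $P-\Xi$ solves a standard BSDE with driver $f^\nu(r,X_r,y+\Xi_r,z,R)$. Let $\tilde\cE$ be the corresponding evaluation, and put $A_j:=\sum_{i\le j}\ell_i$. On $(\tau_j,\tau_{j+1}]$ we have $\Xi=A_j$, which is $\cF_{\tau_j}$-measurable. So \eqref{onestep} reads $y_j-A_j\le\tilde\cE_{\tau_j,\tau_{j+1}}[y_{j+1}-A_{j+1}]$, and hence $y_0\le\tilde\cE_{s,\tau_j}[y_j-A_j]$. Since $\Xi_T\in L^2$ and $\ell\ge\delta$, almost surely $\tau_j=T$ for large $j$. Thus $y_j-A_j\to\psi(X_T)-\Xi_T$ in $L^2$, and continuity completes the proof.
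\end{proof}

\section{Viscosity properties and the value of the game}\label{sec:value}
\subsection{The largest subsolution}
By Proposition \ref{prop:perron}, each of the operators $G^n$, $G^\pm$ has a largest subsolution. We call it $v_n$ for $G^n$ and $v$ for $G^+$. The same proposition gives Theorem \ref{thm:main} iii).

By Proposition \ref{prop:comp}, $v_n$ is continuous and is the unique solution for $G^n$. Under (H2), the same holds for $G^\pm$. Since $G^+\le G^-$, the solution of \eqref{maxmin} is at most $v$. This proves the assertions about QVIs in Theorem \ref{thm:main} iv).

\begin{prop}\label{prop:limit}
We have $v_n\searrow v$ and $\cW v_n\searrow\cW v$. In particular, $v\ge\cW v$ and $v(T,\cdot)=\psi$.
\end{prop}
\begin{proof}
Every subsolution of $G^{n+1}$ or $G^+$ is a subsolution of $G^n$, so $v_n\ge v_{n+1}\ge v$. The limit $w:=\lim v_n$ is u.s.c., and $\cW v_n\searrow\cW w$ because $U$ is compact. It remains to show that $w$ is a subsolution of $G^+$.

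For $n\ge k$, the function $v_n$ is a subsolution of the local equation $G^k[\,\cdot\,,v_k]=0$. By stability \cite[Lemma 6.1]{CIL}, so is $w$. Let $\varphi$ touch $w$ from above at a point $(t,x)$ with $t<T$ and $w>\cW w$. For large $k$ we have $w>\cW v_k$ at this point, so $F\varphi+\cK^k[\varphi,v_k]\le0$ there. Hence $F\varphi(t,x)\le0$. Dividing by $k$ and using monotone convergence, we also obtain
\[
\int_E\big(w(t,x)-w(t,x+\gamma(t,x,e))-\chi(t,x,e)\big)^+\lambda(de)=0.
\]
The integrand is l.s.c.\ in $e$ and $\lambda$ has full support. So the integrand vanishes identically, which means that $w\le\cM w$ at $(t,x)$.
\end{proof}

\subsection{The upper bound}
Along a state process $X$, we write $w[\eta]:=w(\eta,X_\eta)$ and
\[
V^n_r(e):=v_n(r,X_{r-}+\gamma(r,X_{r-},e))-v_n(r,X_{r-}),\qquad \nu^n_r(e):=n\one_{[V^n_r(e)+\chi(r,X_{r-},e)<0]}.
\]
Taking $X=X^{t,x;u}$ for each $u$ defines a feedback density $\nu^n\in\cV^{t,x}$.

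\begin{lem}\label{lem:ito}
Let $X$ be the state under a bounded number of impulses, none of them made after the stopping time $\theta$. Let $\theta\le\eta\le\eta'$ be stopping times.
\begin{enumerate}[i)]
\item $v_n[\eta]\ge\cE^{\nu^n}_{\eta,\eta'}\big[v_n[\eta']\big]$.
\item If $\nu\le n$ and $v_n[r]>\cW v_n[r]$ for all $r\in[\eta,\eta')$, then $v_n[\eta]\le\cE^\nu_{\eta,\eta'}\big[v_n[\eta']\big]$.
\end{enumerate}
\end{lem}
\begin{proof}
Regard $\cW v_n$ and $\cK^nv_n$ as given elements of $\Pi^g_c$. Then $v_n$ solves the ordinary obstacle problem with obstacle $\cW v_n$ and driver $f-\cK^nv_n$. By \cite[Theorems 8.5 and 8.6]{EKPPQ}, this problem has a unique solution in $\Pi^g_c$, and that solution, evaluated along the diffusion with generator $\cL$, solves the corresponding reflected BSDE. This extends to random initial times and states by approximation with finitely valued ones and the stability estimate \cite[Proposition 3.6]{EKPPQ}.

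Let $\sigma_i$ be the $i$-th jump time of $\mu$ after $\eta$. Between jumps, $X$ is such a diffusion. Pasting the pieces gives, on $[\eta,\sigma_i\wedge T]$,
\[
dv_n[r]=-\Big(f(r,X_r,v_n[r],Z_r)-n\int_E(V^n_r(e)+\chi(r,X_r,e))^-\lambda(de)\Big)dr-dK_r+Z_rdW_r+\int_EV^n_r(e)\mu(dr,de).
\]
Here $Z$ and $K$ are square integrable, and $K$ is continuous, non-decreasing, and increases only when $v_n[r]=\cW v_n[r]$.

For $0\le\nu\le n$ we have $-n(V^n+\chi)^-\le(V^n+\chi)\nu$, with equality for $\nu=\nu^n$. The comparison theorem now gives both claims with $\eta'\wedge\sigma_i$ in place of $\eta'$. Let $i\to\infty$.
\end{proof}

\begin{prop}\label{prop:upper}
For all $u\in\bar\cU_s$ and all $n$, we have $P^{t,x;u,\nu^n}_s\le v_n(s,X^{t,x}_s)$.
\end{prop}
\begin{proof}
Apply Lemma \ref{lem:ito} i) to $X^j$ on $[\tau_j,\tau_{j+1}]$ and use $v_n\ge\cW v_n$. This gives the reverse of \eqref{onestep} for $w=v_n$, so Lemma \ref{lem:paste} applies.
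\end{proof}

\subsection{The lower bound}
The maximizer needs a single control that works against densities of all sizes, and $v$ is only known to be u.s.c. The next lemma handles both difficulties. Let $\cI$ be the Borel set $\{v=\cW v\}\cup\{t=T\}$.

\begin{lem}\label{lem:stop}
Let $X$ and $\theta$ be as in Lemma \ref{lem:ito}, and let $\tau^\circ:=\inf\{r\ge\theta:(r,X_r)\in\cI\}$. Then $(\tau^\circ,X_{\tau^\circ})\in\cI$ a.s., and $v[\theta]\le\cE^\nu_{\theta,\tau^\circ}\big[v[\tau^\circ]\big]$ for every $\nu\in\bar\cV$.
\end{lem}
\begin{proof}
Fix $\nu$. Let $\mathcal G$ be the set of stopping times $\eta\in[\theta,\tau^\circ]$ with $v[\theta]\le\cE^\nu_{\theta,\eta}\big[v[\eta]\big]$. It contains $\theta$.

\textbf{Step 1:} \emph{$\mathcal G$ has a maximal element.} Suppose that $\eta_i\nearrow\eta$ with $\eta_i\in\mathcal G$. The jump times of $\mu$ are totally inaccessible, so $X_{\eta_i}\to X_\eta$ a.s. For each $k$,
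\[
v[\theta]\le\cE^\nu_{\theta,\eta_i}\big[v_k[\eta_i]\big]\longrightarrow\cE^\nu_{\theta,\eta}\big[v_k[\eta]\big]\qquad(i\to\infty).
\]
Letting $k\to\infty$ shows that $\eta\in\mathcal G$. Now choose an increasing sequence in $\mathcal G$ such that
\[
\E\eta_{i+1}\ge\sup\{\E\eta:\eta\in\mathcal G,\ \eta\ge\eta_i\}-2^{-i}.
\]
Its limit $\hat\eta$ is maximal in $\mathcal G$.

\textbf{Step 2:} \emph{$(\hat\eta,X_{\hat\eta})\in\cI$.} For $l\ge k\ge1$, set
\[
\rho_{k,l}:=T\wedge\inf\{r\ge\hat\eta:\ v_l[r]\le\cW v_k[r]+1/k\}.
\]
As $l\to\infty$, these times decrease to a stopping time $\rho_k$. Every point of $\cI$ with $t<T$ satisfies $v_l\le\cW v_k+1/k$ for large $l$, so $\rho_k\le\tau^\circ$.

On $[\hat\eta,\rho_{k,l})$ we have $v_l>\cW v_k\ge\cW v_l$. For $l\ge k\vee\|\nu\|_\infty$, Lemma \ref{lem:ito} ii) therefore gives
\begin{equation}\label{two}
v[\hat\eta]\le\cE^\nu_{\hat\eta,\rho_k}\big[v_l[\rho_k]\big]\qquad\text{and}\qquad v[\hat\eta]\le\cE^\nu_{\hat\eta,\rho_{k,l}}\big[v_l[\rho_{k,l}]\big].
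\end{equation}
Let $l\to\infty$ in the first inequality. By time consistency we get $\rho_k\in\mathcal G$, and by maximality $\rho_k=\hat\eta$.

In the second inequality, right-continuity of $X$ gives $v_l[\rho_{k,l}]\le\Psi_{v_k}[\rho_{k,l}]+1/k$. Since $\rho_{k,l}\searrow\hat\eta$, the right-hand side converges to $\Psi_{v_k}[\hat\eta]+1/k$. Hence $v[\hat\eta]\le\Psi_{v_k}[\hat\eta]+1/k$. Letting $k\to\infty$ gives $v[\hat\eta]\le\cW v[\hat\eta]$ on $\{\hat\eta<T\}$, so $(\hat\eta,X_{\hat\eta})\in\cI$.

It follows that $\hat\eta=\tau^\circ$, which proves both claims.
\end{proof}

Since $v$ is u.s.c., there is a Borel map $b^*(t,x)$ that attains $\cW v(t,x)$; see \cite[Proposition 7.33]{BS}. Define $u^*$ recursively by
\[
\tau_{j+1}:=\inf\{r\ge\tau_j:(r,X^j_r)\in\cI\},\qquad\beta_{j+1}:=b^*(\tau_{j+1},X^j_{\tau_{j+1}}).
\]

\begin{prop}\label{prop:lower}
We have $u^*\in\cU^{t,x}_s$, and $P^{t,x;u^*,\nu}_s\ge v(s,X^{t,x}_s)$ for every $\nu\in\bar\cV$.
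\end{prop}
\begin{proof}
The process $(r,X^j_r)$ avoids $\cI$ on $[s,\tau_j)$. So $\tau_{j+1}$ is its first entrance time into $\cI$ after $s$, and $u^*$ has feedback form. By Lemma \ref{lem:stop}, \eqref{onestep} holds with $w=v$ for every $\nu$. In view of Lemma \ref{lem:paste}, it remains to show that $\Xi_T\in L^2$.

Take $\nu\equiv1$. On each interval $[\tau_j,\tau_{j+1}]$, linearize $f$ along the solution $(Y,Z)$ of the BSDE in \eqref{onestep}:
\[
f(r,X_r,Y_r,Z_r)=f(r,X_r,0,0)+\alpha_rY_r+\vartheta_r\cdot Z_r,\qquad|\alpha|,|\vartheta|\le k_f.
\]
Paste these coefficients together, and set them to zero outside the intervals. Let $\mathbb Q$ be the Girsanov measure with kernel $\vartheta$, and put $\Lambda_r:=\exp\int_s^r\alpha$. Then \eqref{onestep} becomes
\[
\Lambda_{\tau_j}y_j\le\E^{\mathbb Q}\Big[\Lambda_{\tau_{j+1}}(y_{j+1}-\ell_{j+1})+\int_{\tau_j}^{\tau_{j+1}}\Lambda_r\Big(f(r,X_r,0,0)+\int_E\chi(r,X_r,e)\lambda(de)\Big)dr\,\Big|\,\cF_{\tau_j}\Big].
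\]
The process $\Lambda$ is bounded above and away from zero. For some $\bar S=C(1+S^q)$, each of $|y_j|$, $\ell_j$ and the integrand above is at most $\bar S$. With $A_j:=\sum_{i\le j}\ell_i$, summation gives
\[
\E^{\mathbb Q}[A_j-A_{i-1}\,|\,\cF_{\tau_i}]\le C\,\E^{\mathbb Q}[\bar S\,|\,\cF_{\tau_i}],\qquad1\le i\le j.
\]
We finish with Garsia's argument. Since $A_j^4\le4\sum_{i\le j}(A_i^3-A_{i-1}^3)(A_j-A_{i-1})$, we obtain $\E^{\mathbb Q}[A_j^4]\le C\,\E^{\mathbb Q}[\bar SA_j^3]$, and hence $\E^{\mathbb Q}[A_j^4]\le C\,\E^{\mathbb Q}[\bar S^4]$. Both $d\mathbb Q/d\Prob$ and its inverse have moments of all orders. So \eqref{moment} and H\"older's inequality give $\sup_j\E[A_j^2]<\infty$.
\end{proof}

By Proposition \ref{prop:lower}, the lower value is at least $v(s,X^{t,x}_s)$. By Propositions \ref{prop:upper} and \ref{prop:limit}, the upper value is at most $v(s,X^{t,x}_s)$. This proves Theorem \ref{thm:main} i).

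\section{Probabilistic representation}\label{sec:rep}
We use the following known fact; see \cite[Section 3]{KMPZ} and, for random horizons, \cite[Section 3]{Pgame}. Suppose that the terminal value in \eqref{cbsde} is $H_\tau$, where $H$ is c\`adl\`ag, has a square-integrable supremum, and is left u.s.c.\ at predictable times. Then the maximal solution exists. It is the decreasing limit of the solutions with penalized drivers $\inf_{\nu\le n}f^\nu$.

For u.s.c.\ $w\in\Pi^g$, the terminal value in \eqref{cbsde} has this form. Take $H=-C\Phi(X^{t,x})$ before $\tau$ and $H=\Psi_w[\tau]$ from $\tau$ on, with $p$ and $C$ so large that $\Psi_w\ge-C\Phi$. By comparison,
\begin{equation}\label{dual}
Y^{t,x;\tau}_s=\essinf_{\nu\in\bar\cV}\cE^\nu_{s,\tau}\big[\Psi_w[\tau]\big].
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main} ii)]
Take $w=v$. Since $\Psi_v\le v\le v_n$, formula \eqref{dual} and Lemma \ref{lem:ito} i) give $Y^{t,x;\tau}_s\le v_n[s]$ for all $\tau$ and $n$. Hence $Y^{t,x;\tau}_s\le v[s]$. On $\cI$ we have $\Psi_v=v$. So Lemma \ref{lem:stop}, with $\theta=s$, gives $Y^{t,x;\tau^\circ}_s\ge v[s]$.
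\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main} iv)]
Let $w\in\Pi^g_c$ satisfy \eqref{snell}. Then $w(T,\cdot)=\psi$, so $h:=\cW w\in\Pi^g_c$ satisfies $h(T,\cdot)\le\psi$.

Replace $\cW$ by the constant operator with value $h$. Proposition \ref{prop:comp} for $G^n$, Propositions \ref{prop:perron} and \ref{prop:limit}, and Lemmas \ref{lem:ito} and \ref{lem:stop} keep their proofs. The two arguments that use $\xi$-chains become immediate. In Proposition \ref{prop:comp}, case $(\alpha)$ cannot occur, because $w_1>w_2\ge h$ on $A$. In Step 1 of Proposition \ref{prop:perron}, we have $\max\{\psi,h(T,\cdot)\}=\psi$.

Let $w^h$ be the largest subsolution of the modified operator $G^+$. The preceding proof shows that $w^h(t,x)$ equals the right-hand side of \eqref{snell} at $s=t$, so $w^h=w$. By Proposition \ref{prop:perron}, the continuous function $w$ solves the modified equation. Since $h=\cW w$, it solves \eqref{minmax}, and so $w=v$.
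\end{proof}

\section{The min-max and max-min versions}\label{sec:conf}
We assume (H1) until the examples at the end of the section.

\subsection{Confluence as an operator inequality}
\begin{lem}\label{lem:op}
If {\rm(C)} holds, then $\hW\hM w\le\hM\hW w$ on $[0,T)\times\R^d$ for all $w\in\Pi^g$. Conversely, if this inequality holds for all $w=g\in C_c^\infty(\R^d)$, then {\rm(C)} holds.
\end{lem}
\begin{proof}
Fix $t<T$. For any $x_3$ at which the distances are finite,
\[
\hM w(x_1)-\hW w(x_2)\le D_\gamma(x_1,x_3)+D_\xi(x_2,x_3).
\]
So (C) gives $\hM w(x_1)-D_\xi(x_0,x_1)\le\hW w(x_2)+D_\gamma(x_0,x_2)$. Taking the supremum over $x_1$ and the infimum over $x_2$ proves the first claim.

Suppose that (C) fails at $x_0,x_1,x_2\in B_R$, where $R\ge K_0$. Then $c:=D_\xi(x_0,x_1)+D_\gamma(x_0,x_2)$ is finite, and $D_\gamma(x_1,\cdot)+D_\xi(x_2,\cdot)\ge c+3\eps$ for some $\eps>0$. The functions
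\[
g_1:=(c+3\eps-D_\gamma(x_1,\cdot))^+,\qquad g_2:=D_\xi(x_2,\cdot)\wedge(c+3\eps)
\]
are u.s.c.\ and l.s.c.\ respectively, and $g_1\le g_2$. Hahn's insertion theorem gives a continuous function between them. After smoothing we obtain $g\in C_c^\infty$ with $g_1-\eps\le g\le g_2+\eps$ on $B_R$. Then $\hM g(x_1)\ge c+2\eps$ and $\hW g(x_2)\le\eps$. Therefore $\hW\hM g(x_0)-\hM\hW g(x_0)\ge\eps$.
\end{proof}

\subsection{Common solutions}
\begin{proof}[Proof of Theorem \ref{thm:conf}, a)$\Rightarrow$b)]
Let $w$ be the largest subsolution of \eqref{maxmin}. It is a solution by Proposition \ref{prop:perron}. We claim that $\tilde w:=\hW w$ is also a subsolution.

The function $\tilde w$ is u.s.c., and $\tilde w(T,\cdot)\le\hW\psi=\psi$. For $t<T$ we have $w=\hM w$ by \eqref{pointwise}, so Lemma \ref{lem:op} gives
\[
\tilde w=\hW\hM w\le\hM\tilde w\le\cM\tilde w.
\]
Suppose that $\varphi$ touches $\tilde w$ from above at a point where $t<T$ and $\tilde w>\cW\tilde w$. Since $\tilde w=\max\{w,\cW\tilde w\}$, at this point $w=\tilde w>\cW w$. So $\varphi$ also touches $w$ from above, and $F\varphi\le0$. This proves the claim.

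By maximality $\tilde w=w$. Hence $w\ge\cW w\ge\cW w_*$, and since $\cW w_*$ is l.s.c., $w_*\ge\cW w_*$. Together with the supersolution property for $G^-$, this makes $w_*$ a supersolution of $G^+$. As $G^+\le G^-$, the function $w$ is also a subsolution of $G^+$. So $w$ solves \eqref{minmax}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conf}, b)$\Rightarrow$c)$\Rightarrow$a)]
The first implication is trivial. For the second, let $w_m$ be common solutions for the drivers $f_m$, along a sequence $m\to\infty$.

Choose $\Gamma$ as in Lemma \ref{lem:barrier} for the zero driver, and choose $C$ with $C\Gamma\ge|\psi|+|g|$. Then $C\Gamma$ is a supersolution of $G^0$ for every $f_m$. Proposition \ref{prop:comp} and its mirror image give $|w_m|\le C\Gamma$. Let $\underline w\le\overline w$ be the lower and upper half-relaxed limits of $(w_m)$. We work on $t<T$.

Passing to the limit in $w_m^*\le\cM w_m^*$ gives $\overline w\le\cM\overline w$. Next, suppose that $\overline w-\varphi$ has a strict local maximum at a point where $\overline w>\cW\overline w$. Along a subsequence, $w_m^*-\varphi$ has local maxima that converge to this point, and the values of $w_m^*$ there converge to the value of $\overline w$. At these maxima $w_m^*>\cW w_m^*$ for large $m$, so
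\[
-\partial_t\varphi-\cL\varphi+m(w_m^*-g)\le0.
\]
Dividing by $m$ shows that $\overline w\le g$ at the limit point. As in \eqref{pointwise}, it follows that $\overline w\le\max\{g,\cW\overline w\}$ everywhere.

Lemma \ref{lem:chains} iii) now gives $\overline w\le\hW g$, and therefore $\overline w=\hM\overline w\le\hM\hW g$. The mirror argument gives $\underline w\ge\hW\hM g$. Hence $\hW\hM g\le\hM\hW g$, and Lemma \ref{lem:op} yields (C).
\end{proof}

\subsection{Reduction to single impulses}
\begin{proof}[Proof of Theorem \ref{thm:conf}, statements d) and e)]
Assume (H2). Clearly b) implies e), and a) implies d).

Suppose that e) holds, and let $v$ be the continuous solution of \eqref{minmax} for $f_m$. Then $v$ also solves \eqref{minmax} for the driver $m(g(x)-v(t,x))$, which depends only on $(t,x)$. By e), it solves \eqref{maxmin} for this driver, and hence for $f_m$. So c) holds.

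It remains to deduce (C) from (C1). Fix $t<T$ and $x_0,x_1,x_2\in B:=B_R$, with $R\ge K_0$ and $c:=D_\xi(x_0,x_1)+D_\gamma(x_0,x_2)<\infty$.

\textbf{Step 1:} \emph{Cheapest zigzags.} A \emph{zigzag} is a sequence $y_0,\dots,y_k$ in $B$ in which each link is either a $\xi$-step from $y_{i-1}$ to $y_i$ or a $\gamma$-step from $y_i$ to $y_{i-1}$. Its cost is the sum of the costs of these steps. Let $\Delta(y,y')$ be the infimum of the costs of zigzags from $y$ to $y'$. Then $\Delta$ satisfies the triangle inequality, and $\Delta(x_2,x_1)\le c$.

By Lemma \ref{lem:chains} ii), zigzags of bounded cost have boundedly many links. So $\Delta$ is l.s.c., and is attained when finite. Moreover, the cheapest zigzags from $x_2$ to $x_1$ have at most $N$ vertices, for some $N$.

\textbf{Step 2:} \emph{A rank function.} The set
\[
A:=\{y\in B:\ \Delta(x_2,y)+\Delta(y,x_1)=\Delta(x_2,x_1)\}
\]
is compact. On $A$, the function $\phi:=\Delta(x_2,\cdot)=\Delta(x_2,x_1)-\Delta(\cdot,x_1)$ is both l.s.c.\ and u.s.c., hence continuous. A step from $y\in A$ to $y'\in A$ satisfies $\phi(y)\ge\phi(y')-\ell$ if it is a $\xi$-step, and $\phi(y)\le\phi(y')+\chi$ if it is a $\gamma$-step. Call the step \emph{tight} if equality holds. All links of a cheapest zigzag from $x_2$ to $x_1$ are tight steps in $A$.

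The set of points of $A$ from which an infinite tight chain starts is compact. If it were non-empty, it would form a stalemate with $\phi$. By (H2) and the diagonal argument, the number of steps in a tight chain is therefore bounded. Let $r(y)$ be the largest number of steps in a tight chain starting from $y$.

\textbf{Step 3:} \emph{Removing peaks.} Among the cheapest zigzags from $x_2$ to $x_1$, choose one that minimizes the weight $\sum_i(N+1)^{r(y_i)}$. Suppose that it has a vertex $y_i$ with a $\gamma$-step to $y_{i-1}$ and a $\xi$-step to $y_{i+1}$.

The infimum in (C1) is attained, by Lemma \ref{lem:chains} iii). So these two links can be replaced, at no greater cost, by a $\xi$-chain from $y_{i-1}$ and a $\gamma$-chain from $y_{i+1}$ to a common point. The new zigzag is again a cheapest one, so its links are tight. Each new vertex is reached from $y_i$ by a non-empty tight chain, and so has rank less than $r(y_i)$. We have removed $y_i$ and added at most $N$ such vertices. The weight has decreased, a contradiction.

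Hence all $\xi$-links of the chosen zigzag precede all its $\gamma$-links. The vertex $x_3$ that separates them satisfies $D_\xi(x_2,x_3)+D_\gamma(x_1,x_3)\le\Delta(x_2,x_1)\le c$. This is (C).
\end{proof}

\subsection{Examples}
\begin{exa}[Two reset points]\label{ex:reset}
Let $z_1\ne z_2$ be points of $\R^d$. Let $U$ and $E$ be singletons, with $x+\xi=z_1$, $x+\gamma=z_2$, and positive costs $\ell(t,x)$ and $\chi(t,x)$. These impulses do not commute. The infinite chain in a stalemate must alternate between $z_1$ and $z_2$, so (H2) holds exactly when $\ell(t,z_2)\ne\chi(t,z_1)$ for all $t$. In that case, Theorem \ref{thm:conf} says that the solutions of \eqref{minmax} and \eqref{maxmin} coincide for all drivers if and only if
\[
\min\{\ell(t,z_2),\chi(t,z_1)\}\le\ell(t,x)+\chi(t,x)\quad\text{for all }(t,x).
\]
For instance, they coincide when the costs are distinct constants. If $\ell(\cdot,z_2)=3$, $\chi(\cdot,z_1)=4$ and $\ell=\chi=1$ at a third point, then for every diffusion they differ for some driver $f(t,x)$.
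\end{exa}

\begin{exa}[Non-uniqueness]\label{ex:nonuniq}
In Example \ref{ex:reset}, take $\ell=\chi=1$ and any $a$ and $\sigma$. Then (H1) holds. Let $\phi_1,\phi_2\in C_c^\infty(\R^d;[0,1])$ have disjoint supports, with $\phi_i(z_i)=1$. Put $\psi:=\phi_1$. Let $f=f(x)$ be bounded and Lipschitz, equal to $L$ on the support of $\phi_1$ and to $-L$ on the support of $\phi_2$. Consider
\[
w_1:=\phi_1+(T-t),\qquad w_2:=1-\phi_2-(T-t).
\]
We have $w_1\le\cM w_1$, and $w_1>\cW w_1$ only where $\phi_1>0$. At those points $Fw_1=1-\cL\phi_1-L\le0$ for large $L$. So $w_1$ is a subsolution of \eqref{minmax}. Similarly, $w_2\ge\cW w_2$, and $w_2<\cM w_2$ only where $\phi_2>0$, so $w_2$ is a supersolution.

By Proposition \ref{prop:perron} and its mirror image, \eqref{minmax} has a solution above $w_1$ and a solution below $w_2$. They are different, because $w_1(t,z_1)-w_2(t,z_1)=2(T-t)>0$ for $t<T$.
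\end{exa}

\begin{exa}[Non-existence without (H1)]\label{ex:nonex}
Let $d=1$, $a=\sigma=f=0$, $\xi=0$, $\ell=1$, $x+\gamma=tx/T$, $\chi=0$ and $\psi(x)=x^2$. By \eqref{pointwise}, a subsolution of \eqref{minmax} satisfies $w(t,x)\le w(t,tx/T)$ for $t<T$. Iteration and upper semicontinuity give $w(t,x)\le w(t,0)$. Since $\psi$ is a supersolution of $G^0$, we also have $w(t,0)\le0$. So no solution can attain the terminal value. Parts i) and ii) of Theorem \ref{thm:main} still hold.
\end{exa}

\appendix
\section{Comparison principle and Perron's method}\label{app}
For a u.s.c.\ function $w$, we say that \emph{$Fw\le c$ near $(t_0,x_0)$} if $F\varphi(t,x)\le c$ whenever $\varphi$ touches $w$ from above at a point $(t,x)$ such that $(t,x,w(t,x))$ is sufficiently close to $(t_0,x_0,w(t_0,x_0))$. For l.s.c.\ $w$, the statement $Fw\ge c$ near $(t_0,x_0)$ is defined symmetrically.

\begin{lem}\label{lem:local}
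Let $w_1$ be u.s.c.\ and $w_2$ be l.s.c., both locally bounded. Suppose that $e^{\kappa t}(w_1-w_2)$ has a positive local maximum at $(t_0,x_0)$, with $t_0<T$. If $Fw_1\le c_1$ and $Fw_2\ge c_2$ near $(t_0,x_0)$, then $c_1-c_2\ge(\kappa-k_f)(w_1-w_2)(t_0,x_0)$.
\end{lem}
\begin{proof}
This is the standard doubling argument. On a compact neighbourhood of $(t_0,x_0)$, maximize
\[
e^{\kappa t}w_1(t,x)-e^{\kappa s}w_2(s,y)-\frac{|x-y|^2}{2\eps}-\frac{(t-s)^2}{2\beta}-|x-x_0|^4-(t-t_0)^2 .
\]
Choose $\beta=\beta(\eps)$ so small that, at the maximum, $|t-s|$ and the oscillations in time of $a$ and $\sigma$ between $t$ and $s$ are at most $\eps^2$. As $\eps\to0$, the maximum points tend to $(t_0,x_0)$, the values of $w_1$ and $w_2$ converge to their values there, and $|x-y|^2/\eps\to0$.

By \cite[Theorem 3.2]{CIL}, there are a limiting superjet $(p_1,q_1,M_1)$ of $e^{\kappa t}w_1$ and a limiting subjet $(p_2,q_2,M_2)$ of $e^{\kappa s}w_2$ such that
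\[
p_1-p_2=2(t-t_0),\qquad q_2=(x-y)/\eps,\qquad|q_1-q_2|\le C|x-x_0|^3,
\]
\[
{\rm Tr}\big(\sigma\sigma^\top(t,x)M_1-\sigma\sigma^\top(s,y)M_2\big)\le C\eps^{-1}|\sigma(t,x)-\sigma(s,y)|^2+C|x-x_0|^2 .
\]
Multiply the two viscosity inequalities by $e^{\kappa t}$ and $e^{\kappa s}$, subtract them, and let $\eps\to0$. By Assumption \ref{ass} iii) and iv), the terms involving $a$, $\sigma$, and the arguments $(t,x,z)$ of $f$ have upper limit at most zero. What remains is the claimed inequality, multiplied by $e^{\kappa t_0}$.
\end{proof}

\begin{prop}\label{prop:comp}
Let $w_1$ be a subsolution and $w_2$ a supersolution of $G$. If $G=G^n$, or if $G=G^\pm$ and {\rm(H2)} holds, then $w_1\le w_2$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:barrier}, we may replace $w_2$ by $w_2+\theta\Gamma$, with $p$ large and $\theta>0$ arbitrary. So we may assume that $w_1-w_2\to-\infty$ as $|x|\to\infty$, uniformly in $t$. Suppose that $w_1>w_2$ somewhere, and fix $\kappa>k_f$. Then $e^{\kappa t}(w_1-w_2)$ attains a positive maximum at some time $t_0<T$.

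We now work at time $t_0$. Let $\eta>0$ be the maximum of $w_1-w_2$, and let $A$ be the compact set on which it is attained. On $A$, the function $\phi:=w_2=w_1-\eta$ is continuous. We claim that each $x\in A$ satisfies one of
\[
(\alpha)\quad w_1\le\cW w_1\ \text{ and }\ w_2\ge\cW w_2,\qquad\qquad(\beta)\quad w_1\le\cM w_1\ \text{ and }\ w_2\ge\cM w_2,
\]
and that $(\alpha)$ holds if $G=G^n$.

Let $G=G^n$, and suppose that $w_1>\cW w_1$ at $x\in A$. By (S), for every $\eps>0$ we have $Fw_1\le-\cK^nw_1(t_0,x)+\eps$ and $Fw_2\ge-\cK^nw_2(t_0,x)-\eps$ near $(t_0,x)$. Since $x\in A$, we also have $\cK^nw_1\ge\cK^nw_2$ at $(t_0,x)$. This contradicts Lemma \ref{lem:local}. Together with \eqref{pointwise}, it proves $(\alpha)$.

Let $G=G^\pm$. If both $w_1>\cW w_1$ and $w_2<\cM w_2$ held at $x\in A$, then $Fw_1\le0$ and $Fw_2\ge0$ near $(t_0,x)$. This again contradicts Lemma \ref{lem:local}. So $w_1\le\cW w_1$ or $w_2\ge\cM w_2$ at $x$, and \eqref{pointwise} then gives $(\alpha)$ or $(\beta)$.

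In case $(\alpha)$, take a $\xi$-step to a point $x'$ that attains $\cW w_1$. Then
\[
w_1(x)\le w_1(x')-\ell,\qquad w_2(x)\ge\cW w_2(x)\ge w_2(x')-\ell .
\]
Hence $x'\in A$, and all these inequalities are equalities. This is the first alternative in the definition of a stalemate. In case $(\beta)$, a $\gamma$-step that attains $\cM w_2$ gives the second alternative in the same way.

So $(A,\phi)$ is a stalemate, which (H2) excludes. For $G=G^n$ we obtain an infinite $\xi$-chain in $A$ whose total cost is at most the oscillation of $\phi$, and this contradicts Lemma \ref{lem:chains} ii).
\end{proof}

The last result is Perron's method, due to Ishii \cite{Ishii}, with an argument for the terminal time.

\begin{prop}\label{prop:perron}
Each $G\in\{G^n,G^+,G^-\}$ has a largest subsolution $w$. Its envelope $w_*$ satisfies the supersolution inequality for $t<T$. If $G=G^n$ or {\rm(H1)} holds, then also $w_*(T,\cdot)\ge\psi$, so that $w$ is a solution.
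\end{prop}
\begin{proof}
The family $\mathcal S$ of subsolutions contains $-C\Gamma$. Its members are subsolutions of $G^0$, so they are at most $C\Gamma$ by Proposition \ref{prop:comp}. Let $w:=(\sup\mathcal S)^*$. By (S), each member of $\mathcal S$ is a subsolution of the local equation $G[\,\cdot\,,w]=0$ for $t<T$. By \cite[Lemma 4.2]{CIL}, so is $w$.

\textbf{Step 1:} \emph{$w(T,\cdot)\le\psi$.} Suppose that $w(T,x_0)>c>\max\{\psi(x_0),\cW w(T,x_0)\}$. Choose a cylinder $N:=[T-r,T]\times(x_0+B_r)$ on which $\psi<c$ and $\cW w<c$. Put
\[
\varphi:=c+L_1|x-x_0|^2+L_2(T-t).
\]
Take $L_1$ large and then $L_2$ large. Then $\varphi>w$ on the lateral boundary of $N$ and at $t=T-r$. Moreover,
\[
-\partial_t\varphi-\cL\varphi-f(t,x,y,\sigma^\top\nabla\varphi)>0\quad\text{on }N\text{ for all }y\in[c,\sup\nolimits_Nw].
\]
If $w'\in\mathcal S$ and $w'-\varphi$ had a positive maximum on $N$, it would be attained at an interior point with $t<T$. There $w'>c>\cW w'$, which contradicts the subsolution property. So $w'\le\varphi$ on $N$ for all $w'\in\mathcal S$, and $w(T,x_0)\le c$, a contradiction.

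Thus $w\le\max\{\psi,\cW w\}$ at time $T$, and Lemma \ref{lem:chains} iii) gives $w(T,\cdot)\le\hW\psi=\psi$. Hence $w$ is the largest element of $\mathcal S$.

\textbf{Step 2:} \emph{The supersolution inequality.} Suppose that $\varphi$ touches $w_*$ from below at $(t_0,x_0)$, with $t_0<T$ and $G[\varphi,w_*](t_0,x_0)<0$. Put $\tilde\varphi:=\varphi+\eps-|x-x_0|^4-(t-t_0)^2$. By (S), there are a small neighbourhood $N$ and $\eps>0$ such that $G[\tilde\varphi,w_*]<0$ on $N$ and $\tilde\varphi<w_*$ near the relative boundary of $N$.

Since $G$ is non-increasing in its second argument, the function equal to $\max\{w,\tilde\varphi\}$ on $N$ and to $w$ elsewhere belongs to $\mathcal S$. So $\tilde\varphi\le w$ on $N$, and hence $\tilde\varphi\le w_*$ at $(t_0,x_0)$. This is false.

\textbf{Step 3:} \emph{The terminal value of $w_*$.} Suppose that $w_*(T,x_0)<c<\psi(x_0)$ and, if $G=G^\pm$, also that $c<\cM w_*(T,x_0)$. Choose a cylinder $N$ as in Step 1 on which these upper bounds on $c$ persist. Put
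\[
\varphi:=c-L_1|x-x_0|^2-L_2(T-t).
\]
For $L_1$ and then $L_2$ large, $\varphi<w_*$ on the lateral boundary and at $t=T-r$, and $G[\varphi,w_*]\le0$ at all points of $N$ where $\varphi\ge w_*$. As in Step 2, it follows that $\varphi\le w_*$ at $(T,x_0)$, a contradiction.

For $G=G^n$ this proves $w_*(T,\cdot)\ge\psi$. For $G=G^\pm$ it proves $w_*\ge\min\{\psi,\cM w_*\}$ at time $T$. Under (H1), Lemma \ref{lem:chains} iii) then gives $w_*(T,\cdot)\ge\hM\psi=\psi$.
\end{proof}

\end{document}
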